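\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Spec}{Spec}

\title[An elementary proof of a non-smoothability criterion]
{An elementary proof of a non-smoothability criterion for Gorenstein Fano toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petracci proved that a Gorenstein Fano toric threefold has no smoothing if its polytope has two adjacent almost-flat $A_n$-triangles among its facets. We give a short proof which uses no obstruction theory and no cohomology: it consists of differentiating one polynomial identity and comparing exponents.
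\end{abstract}

\maketitle

\section{Introduction}

This note is about an obstruction to smoothing the toric threefold $X_P$ defined by the spanning fan of a $3$-dimensional reflexive polytope $P$. Petracci found that $X_P$ may contain a complete curve of singularities which can be smoothed near each of its points, but not along the whole curve. He used this to disprove a conjecture of Prokhorov \cite[Conjecture~1.9]{prokhorov}. His criterion is the following; the terminology is recalled in \S\ref{sec:toric}.

\begin{theorem}[{\cite[Theorem~1.1]{petracci}}] \label{thm:main}
Let $n \geq 1$ and let $P$ be a $3$-dimensional reflexive polytope. If two facets of $P$ are adjacent almost-flat $A_n$-triangles, then $X_P$ is not smoothable.
\end{theorem}

We prove this theorem by a direct computation with polynomials.

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
The two facets give two affine charts of $X_P$, each with equation $xy - z^{n+1} = 0$. The fourth coordinate is $s$ on one chart and $s^{-1}$ on the other. Suppose that a deformation with parameter $t$ is trivial on both charts modulo $t^k$. Modulo $t^{k+1}$ each equation acquires an error term $t^k g$. Differentiating the gluing with respect to $t$ shows that the two error terms agree modulo $(x,y,z^n)$ (Lemma~\ref{lem:compare}). Modulo this ideal, one of them involves only non-negative powers of $s$ and the other only negative powers. So both lie in $(x,y,z^n)$, and a change of coordinates removes them. Thus the singularities survive to every order.

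\subsection*{Relation to earlier work}
The proof in \cite{petracci} uses Cox coordinates to embed the union $Y$ of the two charts in a vector bundle over $\PP^1$, and computes $\cExt^1(\Omega^1_Y, \cO_Y)$ from this embedding. This sheaf has no sections, which settles the problem to first order. Higher orders are reached through the obstruction theories of two deformation functors, the local-to-global spectral sequence for Ext, and the smoothness criterion for maps of functors; see also the survey \cite[\S2]{survey}. General non-smoothability criteria in terms of the same sheaf are due to Tziolas \cite[\S12]{tziolas}, and Chen and Lee \cite[\S2]{chenlee} use its sections along curves of $A_n$-singularities to study weighted projective threefolds. For a sufficient condition for smoothability of $X_P$, see \cite{chp}.

From \cite{petracci} we take the open set $Y$, the lattice basis in Lemma~\ref{lem:charts}, and the source of the obstruction: our comparison of exponents is his vanishing of sections, written in coordinates. The simplification lies in Lemma~\ref{lem:compare}, which treats every order exactly like the first, and so makes the sheaf, the functors and their obstruction spaces unnecessary. (Petracci's method also handles arbitrary artinian bases, which the theorem does not require.) Differentiating a family along its parameter is the classical device of Kodaira and Spencer, which also underlies the $T^1$-lifting method \cite{ran, kawamata} used in \cite{tziolas}. Our last step is a variant of the Fitting ideal argument in \cite[\S2.2]{survey}.

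\subsection*{Notation and conventions}
The ground field is $\CC$ (but see Remark~\ref{rmk:char}), and $\Lambda_k = \CC[t]/(t^{k+1})$. A \emph{deformation} of a scheme $U$ over $\Lambda_k$ is a flat $\Lambda_k$-scheme whose closed fibre is identified with $U$. It is \emph{trivial} if it is isomorphic, as a deformation, to $U \times \Spec \Lambda_k$. We use the standard fact that a nilpotent thickening of an affine scheme is affine \cite[Lemma~1.2.3]{sernesi}.

A \emph{smoothing} of a proper variety $X$ is a proper flat morphism $\cX \to \Delta$ with closed fibre $X$ and smooth generic fibre, where $\Delta$ is the spectrum of a discrete valuation ring containing $\CC$ and with residue field $\CC$. A smoothing over a variety gives one of these: take a general curve through the special point, normalise, and localise.

\section{Two $A_n$-charts and their deformations} \label{sec:deformations}

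Fix $n \geq 1$ and put
\[
R = \CC[x,y,z,s^{\pm 1}], \qquad f = xy - z^{n+1}, \qquad J = (x,y,z^n) \subset R.
\]
The ideal $J$ contains $f$ and its partial derivatives.

\begin{lemma} \label{lem:compare}
Let $k \geq 1$, $S = R[t]/(t^{k+1})$ and $g, g' \in R$. If there is an isomorphism of $\Lambda_k$-algebras
\[
\varphi \colon S/(f + t^k g') \longrightarrow S/(f + t^k g)
\]
which is the identity modulo $t$, then $g - g' \in J$.
\end{lemma}

\begin{proof}
Represent $\varphi(x), \varphi(y), \varphi(z)$ by elements $x', y', z' \in S$ congruent to $x,y,z$ modulo $t$. Since $\varphi(t^k g') = t^k g'$, we have $x'y' - (z')^{n+1} + t^k g' = u (f + t^k g)$ for some $u \in S$. Setting $t = 0$ shows that $u \equiv 1$ modulo $t$. Hence
\begin{equation} \label{eq:identity}
x'y' - (z')^{n+1} = u f + t^k (g - g').
\end{equation}
The Jacobian matrix $\partial(x',y',z') / \partial(x,y,z)$ is the identity modulo $t$, so it is invertible. We can therefore solve for $\alpha, \beta, \gamma \in tS$ such that the derivation
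\[
D = t \partial_t + \alpha \partial_x + \beta \partial_y + \gamma \partial_z
\]
of $S$ kills $x'$, $y'$ and $z'$. Applying $D$ to \eqref{eq:identity} gives
\[
0 = D(uf) + k t^k (g - g').
\]
By the Leibniz rule $D(uf) \in JS$. Taking the coefficient of $t^k$, we get $g - g' \in J$.
\end{proof}

\begin{setup} \label{set:Y}
Given $b, d \in \ZZ$, consider the following elements of $R$:
\begin{align*}
(x_1, y_1, z_1, s_1) &= (x, \ y, \ z, \ s), \\
(x_0, y_0, z_0, s_0) &= (s^b x, \ s^{(n+1)d - b} y, \ s^d z, \ s^{-1}).
\end{align*}
For $i = 0,1$ put
\[
R_i = \CC[x_i,y_i,z_i,s_i], \qquad f_i = x_i y_i - z_i^{n+1}, \qquad U_i = \Spec R_i/(f_i).
\]
Then $R_i[s_i^{-1}] = R$, $f_1 = f$ and $f_0 = s^{(n+1)d} f$. Let $Y$ be the scheme obtained by gluing $U_0$ and $U_1$ along their common open subscheme $\Spec R/(f)$.
\end{setup}

\begin{proposition} \label{prop:trivial}
If $d \geq 1$, then for every $k \geq 0$ every deformation of $Y$ over $\Lambda_k$ is trivial on $U_0$ and on $U_1$.
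\end{proposition}

\begin{proof}
We use induction on $k$; there is nothing to prove for $k = 0$. Let $k \geq 1$ and let $\Spec B_i$ be the restriction of the deformation to $U_i$. By induction, $x_i,y_i,z_i,s_i$ have lifts to $B_i$ which satisfy $f_i \equiv 0$ modulo $t^k$. These lifts generate $B_i$ over $\Lambda_k$ because $t$ is nilpotent. So for some $g_i \in R_i$ they define a surjection
\[
R_i[t]/(t^{k+1}, \ f_i + t^k g_i) \longrightarrow B_i.
\]
It is an isomorphism modulo $t$ and $B_i$ is flat, so its kernel $K$ satisfies $K = tK$. Hence $K = 0$.

Inverting $s_i$, we obtain two presentations of the deformation of $U_0 \cap U_1$, with equations $f + t^k g_1$ and $f + t^k s^{-(n+1)d} g_0$. By Lemma~\ref{lem:compare},
\begin{equation} \label{eq:congruence}
g_1 \equiv s^{-(n+1)d} g_0 \pmod J.
\end{equation}
The monomials $s^l z^j$ with $l \in \ZZ$ and $0 \leq j < n$ form a basis of $R/J$. The monomials of $R_i$ which do not lie in $J$ are the $s_i^l z_i^j$ with $l \geq 0$ and $0 \leq j < n$. Such a monomial of $g_1$ contributes $s^l z^j$ to the left side of \eqref{eq:congruence}, and such a monomial of $g_0$ contributes $s^{-l-(n+1-j)d} z^j$ to the right side. The exponent of $s$ is non-negative on the left and negative on the right, so no such monomial occurs in $g_0$ or in $g_1$.

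Thus, for each $i$, we can write $g_i = p x_i + q y_i + r z_i^n$ with $p,q,r \in R_i$. Since $2k \geq k+1$,
\[
f_i + t^k g_i \equiv (x_i + t^k q)(y_i + t^k p) - \Bigl( z_i - \frac{t^k r}{n+1} \Bigr)^{n+1} \pmod{t^{k+1}}.
\]
The three expressions in parentheses, together with $s_i$, are coordinates which trivialise $\Spec B_i$.
\end{proof}

\section{Toric $A_n$-charts} \label{sec:toric}

Let $N$ be a lattice of rank $3$ and let $M$ be its dual.

\begin{definition}[{\cite[Definitions~3.1 and~3.2]{petracci}}]
A lattice triangle in $N_\RR$ is an \emph{$A_n$-triangle} if its edges have lattice lengths $1$, $1$, $n+1$, it has no interior lattice point, and some $w \in M$ takes the value $1$ on all of it.

Let $T_0, T_1$ be $A_n$-triangles, with linear forms $w_0, w_1$, and let $\rho_i$ be the vertex of $T_i$ opposite its long edge. The triangles are \emph{adjacent} if their intersection is the long edge of both, and $\rho_0$, $\rho_1$ lie on opposite sides of the linear span of this edge. They are \emph{almost-flat} if moreover $\langle w_1, \rho_0 \rangle = 0$.
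\end{definition}

\begin{lemma} \label{lem:charts}
The toric variety defined by the cones over two adjacent $A_n$-triangles is the scheme $Y$ of Setup~\ref{set:Y}, with $d = \langle w_1, \rho_0 \rangle + 1$ and some $b \in \ZZ$.
\end{lemma}

\begin{proof}
Let the common edge have endpoints $\rho$ and $\rho + (n+1)e$, where $e \in N$. The triangle with vertices $\rho$, $\rho + e$, $\rho_i$ contains no other lattice point and lies in the plane $w_i = 1$, so $(\rho, e, \rho_i)$ is a basis of $N$. Let $z_i, x_i, s_i$ be the characters given by the dual basis, in this order, and put $y_i = z_i^{n+1}/x_i$.

The character $z_i^j x_i^m s_i^l$ is regular on the chart of $T_i$ if and only if $j$, $j + (n+1)m$ and $l$ are non-negative. This means that it is a monomial in $x_i, z_i, s_i$ (if $m \geq 0$) or in $y_i, z_i, s_i$ (if $m \leq 0$). So this chart is $\Spec \CC[x_i,y_i,z_i,s_i]/(x_i y_i - z_i^{n+1})$, and it meets the other chart in the locus $s_i \neq 0$.

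As both triples are bases and $\rho_0, \rho_1$ lie on opposite sides of $\RR \rho + \RR e$, we have
\[
\rho_0 = d \rho + b e - \rho_1
\]
for some $b, d \in \ZZ$. Pairing with $w_1$ gives $\langle w_1, \rho_0 \rangle = d - 1$. Passing to dual bases gives $z_0 = s_1^d z_1$, $x_0 = s_1^b x_1$ and $s_0 = s_1^{-1}$, hence $y_0 = s_1^{(n+1)d-b} y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:charts}, $X_P$ contains $Y$, with $d = 1$, as an open subscheme. Suppose that $\cX \to \Delta$ is a smoothing of $X_P$, and let $t$ be a uniformiser on $\Delta$. The generic fibre is a smooth threefold, so the coherent sheaf $\bigwedge^4 \Omega^1_{\cX/\Delta}$ vanishes on it. Hence this sheaf is killed by $t^k$ for some $k$.

By Proposition~\ref{prop:trivial}, the subscheme of $\cX$ defined by $t^{k+1}$ has $U_1 \times \Spec \Lambda_k$ as an open subscheme. There the equations $x = y = z = s = 0$ define a $\Delta$-morphism $\sigma \colon \Spec \Lambda_k \to \cX$. All partial derivatives of $f$ vanish along $\sigma$, so $\sigma^* \Omega^1_{\cX/\Delta}$ is free on $dx, dy, dz, ds$. Therefore $\sigma^* \bigwedge^4 \Omega^1_{\cX/\Delta} \simeq \Lambda_k$, which is not killed by $t^k$. This is a contradiction.
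\end{proof}

\begin{remark} \label{rmk:char}
The proof works unchanged over any field of characteristic zero. In characteristic greater than $n+1$, only the division by $k$ in Lemma~\ref{lem:compare} has to be avoided. To do so, let $D$ be instead the $S$-linear combination of $\partial_x, \partial_y, \partial_z$ with $Dx' = (n+1)x'$, $Dy' = 0$ and $Dz' = z'$. Modulo $t$ it equals $E = (n+1) x \partial_x + z \partial_z$. The operator $D - (n+1)$ kills the left side of \eqref{eq:identity}, so $(E - (n+1))(g - g') \in J$. Now $E - (n+1)$ multiplies each monomial by a scalar, and for $s^l z^j$ with $0 \leq j < n$ this scalar is $j - n - 1 \neq 0$. Hence $g - g' \in J$ again.
\end{remark}

\end{document}
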